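\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbf X}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}

\title{Two trajectories suffice: coalescence of stochastic flows\\ and finitary codings of particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A graphical representation couples all initial states of a particle system at once. Path coupling and bivariate uniqueness concern two of the resulting trajectories, whereas coupling from the past needs all of them to merge. We prove, without any monotonicity, that two trajectories suffice. If the expected Hamming distance between two trajectories contracts in a system of $N$ sites with arbitrary geometry, then all trajectories merge within time $O(\log^2N)$. On the complete graph they merge in a time of order $\log N$ whenever the diagonal is a globally attractive and linearly stable fixed point of the bivariate mean-field equation. On $\Z^d$, coalescence of pairs at rate $o(t^{-d})$ is equivalent to exponentially fast coalescence of the whole flow. If the representation may be changed, no assumption on couplings is needed: the invariant law of every exponentially ergodic finite range particle system or probabilistic cellular automaton is a finitary factor of an i.i.d.\ field. For monotone automata this is a theorem of van den Berg and Steif.
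\end{abstract}

\noindent{\it MSC 2020.} Primary: 60K35, Secondary: 82C22, 60J27, 37A35.\\
{\it Keywords.} Stochastic flow, endogeny, coupling from the past, path coupling, mean-field limit, finitary factor.

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $S$ be a finite set with at least two elements and let $\La$ be a countable set of sites. A \emph{local map} is a map $m:S^\La\to S^\La$ together with a finite nonempty set $\La_m\subset\La$ such that $m$ reads and changes only the coordinates in $\La_m$. Fix a countable family of local maps with rates $r_m\geq0$, and assume that for some $k<\infty$,
\begin{equation}\label{local}
|\La_m|\leq k\quad\mbox{for all }m,\qquad \sum_{m:\,i\in\La_m}r_m\leq1\quad\mbox{for all }i\in\La.
\end{equation}
The bound $1$ only fixes the unit of time. Let $\Pi$ be a Poisson set of points $(m,t)$ with intensity $r_m\,\di t$. Applying the maps of all points with times in $(s,t]$, in chronological order, defines a random map $\X_{s,t}:S^\La\to S^\La$. These maps form a \emph{stochastic flow}, and $t\mapsto\X_{0,t}(x)$ is an interacting particle system started in $x$. We write $P_t$ for its transition kernel.

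Such a system can forget its initial state in three increasingly strong senses.
\begin{itemize}
\item[(a)] The \emph{law} of $\X_{0,t}(x)$ forgets $x$.
\item[(b)] For \emph{each fixed pair} $x,y$, the states $\X_{0,t}(x)$ and $\X_{0,t}(y)$ agree at a given site with high probability.
\item[(c)] With high probability, \emph{all} states $\X_{0,t}(x)$ agree at a given site.
\end{itemize}
Mach, Sturm and Swart \cite{MSS20} study these notions in the mean-field limit, where the past of a site is a random tree. There, (a) is the stability of a fixed point of a differential equation. Property (b) is governed by a bivariate equation and corresponds to \emph{endogeny} in the sense of Aldous and Bandyopadhyay \cite{AB05}: the stationary state is a function of the noise. Property (c) is the existence of a root determining subtree. They show that (c) implies the other two properties and that the converse holds for monotone systems, and they ask how stability and endogeny are related in general \cite[Lemmas~21 and 23, Question~7]{MSS20}.

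On the tree, the three properties are different. We show that for the particle systems themselves, on finite sets of sites and on $\Z^d$, they are much closer. Theorems~\ref{T:fin}, \ref{T:mf} and \ref{T:lat} derive (c) from (b) for the given flow. Theorem~\ref{T:fact} derives (c) from (a) on $\Z^d$, for a suitably chosen family of random maps. This matters because (a) and (b) are what the usual techniques prove, while (c) is what is needed for coupling from the past \cite{PW96} and for finitary codings \cite{BS99}.

\subsection{Finite systems}

Let $D(x,y)$ be the number of sites where $x$ and $y$ differ. We say that the flow is \emph{contracting} with time constant $\tau>0$ if
\begin{equation}\label{contr}
\E\big[D(\X_{0,\tau}(x),\X_{0,\tau}(y))\big]\leq\tfrac12\qquad\mbox{whenever }D(x,y)=1.
\end{equation}
By the triangle inequality, the left-hand side is then at most $\frac12D(x,y)$ for all $x,y$. Any constant less than one could replace $\frac12$, at the cost of increasing $\tau$. This is the path coupling condition of \cite{BD97}, for the coupling given by the flow.

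If $|\La|=N$, then \eqref{contr} makes a fixed pair merge in time $O(\log N)$. A union bound over the $|S|^N$ initial states makes all of them merge in time $O(N)$. The truth is exponentially better.

\begin{theorem}[Coalescence of the whole flow]\label{T:fin}
Assume \eqref{local} and \eqref{contr}, and let $2\leq|\La|=N<\infty$. There is a constant $C$, depending only on $|S|$, $k$ and $\tau$, such that
\[
\P\big[\X_{0,\,C(\log^2N+u)}\mbox{ is a constant map}\big]\geq1-e^{-u}\qquad(u\geq0).
\]
\end{theorem}

We illustrate our results on the \emph{pattern model}, in which $S=\{0,1\}$. At rate $\frac14$, each site reads three other sites and draws a uniform word $w\in\{0,1\}^3$. It then takes the value $1$ if the three sites show $w$, and the value $0$ otherwise. We assume that each site is read by others at total rate $\frac34$. Two different inputs produce different outputs with probability $\frac14$, so the drift of $D$ is at most $-\frac14D+\frac34\cdot\frac14D=-\frac1{16}D$. Hence the flow is contracting. On the other hand, no update has a known outcome as long as its three inputs are unknown. A method that tracks the set of possible values at each site therefore makes no progress at all in this model.

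\subsection{The complete graph}

Let $\mathcal G$ be a finite set of maps $g=(g_1,\ldots,g_k):S^k\to S^k$ with rates $q_g$ such that $k\sum_gq_g\leq1$. On $\La=\{1,\ldots,N\}$, apply each $g$ at rate $Nq_g$ to a uniformly chosen $k$-tuple of distinct sites. This is the model of \cite[Section~1.3]{MSS20}, with time sped up by $N$. As $N\to\infty$, the empirical measure of two coupled trajectories follows the \emph{bivariate mean-field equation}
\begin{equation}\label{biv}
\tfrac{\partial}{\partial t}\mu_t=\sum_{g\in\mathcal G}q_g\sum_{i=1}^k\big\{T^{(2)}_{g_i}(\mu_t)-\mu_t\big\}.
\end{equation}
Here $\mu_t$ is a probability law on $S^2$, and $T^{(2)}_{g_i}(\mu)$ is the law of $(g_i(X_1,\ldots,X_k),g_i(Y_1,\ldots,Y_k))$ when the pairs $(X_j,Y_j)$ are i.i.d.\ with law $\mu$. For a law $\nu$ on $S$, let $\overline\nu^{(2)}$ be the law of $(X,X)$ with $X\sim\nu$. We call a fixed point of \eqref{biv} \emph{linearly stable} if the linearization there, acting on signed measures of mass zero, has only eigenvalues with negative real part.

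\begin{theorem}[Coalescence on the complete graph]\label{T:mf}
Assume that all solutions of \eqref{biv} converge to a linearly stable fixed point of the form $\overline\nu^{(2)}$. Let $\sigma_N$ be the first time $t$ at which $\X_{0,t}$ is constant. Then there is a $C<\infty$ such that
\[
\P\big[\tfrac12\log N\leq\sigma_N\leq C\log N\big]\underset{N\to\infty}\longrightarrow1.
\]
\end{theorem}

Thus a differential equation for two coupled processes controls $|S|^N$ of them. The pattern model satisfies the assumption. In its limiting tree, the children of an updated vertex depend on disjoint sets of leaves, so by induction every vertex can be given either value. The tree therefore never contains a root determining subtree, and yet the finite system coalesces in logarithmic time.

\subsection{The integer lattice}

A \emph{lattice system} is a flow on $\La=\Z^d$ satisfying \eqref{local} whose maps are the translates of finitely many maps, with translation invariant rates. Fix an invariant law $\pi$, which exists by compactness. Let $B_L$ be the set of sites of supremum norm at most $L$, and let $\|\cdot\|$ denote total variation distance. Properties (a), (b) and (c) are measured by
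\begin{align*}
\Delta(L,t)&:=\sup_x\big\|P_t(x,\cdot)|_{B_L}-\pi|_{B_L}\big\|,\\
q(t)&:=\sup_{x,y}\P\big[\X_{0,t}(x)(0)\neq\X_{0,t}(y)(0)\big],\\
p(t)&:=\P\big[\exists\,x,y\mbox{ such that }\X_{0,t}(x)(0)\neq\X_{0,t}(y)(0)\big].
\end{align*}
We call the system \emph{exponentially ergodic} if $\Delta(L,t)\leq CL^Ce^{-ct}$ for some $c,C>0$ and all $L\geq1$, $t\geq0$. We also put
\[
b(t):=\P\big[\X_{0,t}(Y)(0)\neq\X_{0,t}(Y')(0)\big],
\]
where $Y$, $Y'$ and $\Pi$ are independent and $Y,Y'$ have law $\pi$. By martingale convergence, as in \cite[Theorem~11]{AB05}, the stationary process is endogenous if and only if $b(t)\to0$.

\begin{theorem}[Pairs versus the whole flow]\label{T:lat}
For a lattice system, the following statements are equivalent.
\begin{enumerate}
\item $p(t)$ decays exponentially.
\item $\liminf_{t\to\infty}t^dq(t)=0$.
\item The flow is contracting.
\item The system is exponentially ergodic and $b(t)$ decays exponentially.
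\end{enumerate}
\end{theorem}

Under (i), coupling from the past succeeds at every site. The stationary process is $\lim_{s\to-\infty}\X_{s,t}(x)$, and its value at a space-time point is determined by the Poisson points within a distance that has an exponential tail.

This applies throughout the classical regime of exponential ergodicity. Consider a spin system on $\{0,1\}^{\Z^d}$ with translation invariant, finite range flip rates $c(i,x)$. Let $x^0$ be $x$ flipped at the origin. As in \cite[Chapter~I]{Lig85}, put
\[
M:=\sum_{i\neq0}\sup_x|c(i,x)-c(i,x^0)|,\qquad\epsilon:=\inf_x\big(c(0,x)+c(0,x^0)\big).
\]

\begin{corollary}[The regime $M<\epsilon$]\label{C:Meps}
Every such spin system with $M<\epsilon$ has, after a change of the unit of time, a graphical representation for which $p(t)$ decays exponentially.
\end{corollary}

\subsection{Changing the representation}

Property (a) cannot imply (b) for a given flow. For example, applying $x(i)\mapsto1-x(i)$ independently at each site gives an exponentially ergodic system whose trajectories never merge. Our last result says that on $\Z^d$ such failures are always due to the choice of random maps.

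Let $U=(U_i)_{i\in\Z^d}$ be i.i.d. A translation covariant function of $U$ with values in $S^{\Z^d}$ is a \emph{finitary factor} if there is an a.s.\ finite $\varrho$ such that, for each $r$, the variables $(U_i)_{i\in B_r}$ determine the event $\{\varrho\leq r\}$ and, on this event, the value at the origin. One calls $\varrho$ a coding radius.

\begin{theorem}[Ergodicity implies a finitary coding]\label{T:fact}
Assume that a lattice system satisfies
\begin{equation}\label{linear}
\lim_{L\to\infty}\Delta(L,KL)=0\quad\mbox{for some }K<\infty,
\end{equation}
as is the case if it is exponentially ergodic. Then there exist times $t_n$ and independent random maps $\Phi_n:S^{\Z^d}\to S^{\Z^d}$, built from an i.i.d.\ field in a translation covariant way, with the following properties.
\begin{enumerate}
\item $\Phi_n(x)$ has law $P_{t_n}(x,\cdot)$ for each $x$.
\item Almost surely, for each site $i$, the map $x\mapsto\Phi_1\circ\cdots\circ\Phi_n(x)(i)$ is constant for large $n$.
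\item The limiting configuration has law $\pi$. It is a finitary factor of the i.i.d.\ field, with $\P[\varrho>r]\leq Cr^{-c}$ for some $c,C>0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{T:lat} and \ref{T:fact} also hold for probabilistic cellular automata; see Section~\ref{S:disc}.

\section{Discussion}

We first compare our results with earlier work, then list what remains open, and finally outline the proofs.

\subsection{Earlier work}

For monotone flows with a least and a greatest state, all trajectories lie between two extremal ones, so (b) and (c) are equivalent. This is the basis of \cite{PW96}. In that setting the equivalences of Theorem~\ref{T:lat} go back to Holley \cite{Hol85}. Without monotonicity, the standard routes to (c) are bounding chains and envelope automata \cite{Hub04,BMM13}, high noise conditions \cite{HS00}, and decompositions of the rates that make the backward exploration subcritical \cite{GLO10}. Each of these verifies a condition that is stronger than contraction of pairs. For $M<\epsilon$, Steif \cite{Ste91} proved that the stationary space-time process is Bernoulli. In the physics literature, the link between complete coupling and the damage spreading of pairs is discussed in \cite{BCK10}. We are not aware of an earlier general result that derives polylogarithmic coalescence of the whole flow from \eqref{contr}.

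Van den Berg and Steif \cite{BS99} proved that the invariant law of a monotone, exponentially ergodic probabilistic cellular automaton is a finitary factor. They use finite-valued noise, which we do not attempt. Whether invariant laws of general ergodic automata are finitary factors is among the open problems of Marcovici, Sablik and Taati \cite{MST19}. Theorem~\ref{T:fact} gives a positive answer under \eqref{linear}.

Two ideas in its proof are borrowed. Composing block updates of growing size is the strategy of Spinka \cite{Spi20}, who treats Markov random fields with weak spatial mixing. Lemma~\ref{L:minor} is a spatial form of the passage from total variation mixing to minorization for Markov chains, for which see \cite{ALW97}.

\subsection{Open problems}

\begin{itemize}
\item[] \textbf{Open Problem 1} Can $\log^2N$ be replaced by $\log N$ in Theorem~\ref{T:fin}, for every geometry?
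\item[] \textbf{Open Problem 2} Theorem~\ref{T:fin} says that coalescence happens, but gives no efficient way to detect it. When is there one?
\item[] \textbf{Open Problem 3} What is the slowest decay of $q(t)$ that forces $p(t)\to0$?
\item[] \textbf{Open Problem 4} Does Theorem~\ref{T:fact} hold for all ergodic systems, with no rate? Under exponential ergodicity, can one obtain an exponential tail, or a finitary coding of the whole space-time process?
\end{itemize}

\subsection{Outline of the proofs}

The union bound over all initial states is wasteful because a large discrepancy is very unlikely to persist. We show that a discrepancy of size $r$ stays of that order for a time $t$ with probability at most $e^{Cr-crt}$. There are only $e^{O(r\log N)}$ states at distance $r$ from a reference trajectory. So all of them halve their distance within time $O(\log N)$, and $\log_2N$ halvings prove Theorem~\ref{T:fin}. This is done in Section~\ref{S:fin}. In Section~\ref{S:mf} we remove one logarithm on the complete graph by counting only discrepancies whose parts interact.

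On $\Z^d$, only polynomially many sites influence the origin up to time $t$, so $\log^2N$ is negligible compared with $t$. On a tree, $\log N$ is of order $t$, which explains why the tree behaves differently. Section~\ref{S:lat} proves Theorem~\ref{T:lat} and Corollary~\ref{C:Meps}. Section~\ref{S:fact} proves Theorem~\ref{T:fact} and does not rely on Theorem~\ref{T:fin}.

\section{Finite systems}\label{S:fin}

In this section we prove Theorem~\ref{T:fin}. We begin with two estimates that hold for any $\La$.

\subsection{Paths of influence}

A \emph{path} with $n\geq0$ points in a time interval consists of sites $i_0,\ldots,i_n$ and Poisson points $(m_1,t_1),\ldots,(m_n,t_n)$ in that interval, such that $t_1<\cdots<t_n$ and $i_{l-1},i_l\in\La_{m_l}$ for each $l$. We write $i\leadsto_tj$ if some path in $(0,t]$ has $i_0=i$ and $i_n=j$. The value $\X_{0,t}(x)(j)$ is determined by the points on paths that end in $j$ and by the $x(i)$ with $i\leadsto_tj$.

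\begin{lemma}[Counting paths]\label{L:paths}
The expected number of paths in $(0,t]$ with $n$ points that start in a given site is at most $(kt)^n/n!$. The same holds for paths that end in a given site. Moreover, for each site $i$,
\begin{equation}\label{zigzag}
\E\big[\#\{(i',j):i\leadsto_tj\mbox{ and }i'\leadsto_tj\}\big]\leq(k^2t+1)e^{2kt}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{local} and the Mecke formula. For \eqref{zigzag}, take a path from $i$ to $j$, with $n$ points say, and a path from $i'$ to $j$. Stop the second path just before it first uses a point of the first one, if this happens. The stopped path shares no point with the first path. It ends in one of at most $kn+1$ sites determined by that path. By the Mecke formula, the expected number of such pairs is at most $\sum_n\frac{(kt)^n}{n!}(kn+1)e^{kt}=(k^2t+1)e^{2kt}$.
\end{proof}

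\subsection{The total damage}

Now let $\La$ be finite and assume \eqref{contr}. For given $x,y$, write $D_t:=D(\X_{0,t}(x),\X_{0,t}(y))$ and define
\[
h(x,y):=\int_0^\tau\E[D_t]\,\di t,\qquad\nabla_mh(x,y):=h(m(x),m(y))-h(x,y).
\]
The function $h$ is symmetric and satisfies the triangle inequality. By Lemma~\ref{L:paths}, $h\leq HD$ with $H:=\tau e^{k\tau}$.

\begin{lemma}[An exponential Lyapunov function]\label{L:lyap}
There is a $\la>0$, depending only on $k$ and $\tau$, such that $\la|\nabla_mh|\leq1$ for all $m$ and
\begin{equation}\label{lyap}
\sum_mr_m\big(e^{\la\nabla_mh}-1\big)\leq-\tfrac\la4D.
\end{equation}
\end{lemma}

\begin{proof}
By the backward equation for the pair of trajectories,
\begin{equation}\label{drift}
\sum_mr_m\nabla_mh(x,y)=\E[D_\tau]-D(x,y)\leq-\tfrac12D(x,y).
\end{equation}
By the triangle inequality, $|\nabla_mh(x,y)|\leq h(m(x),x)+h(m(y),y)\leq2kH$. We claim that
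\begin{equation}\label{absdrift}
\sum_mr_m|\nabla_mh|\leq H'D\qquad\mbox{with }H':=2kH+\tau(k^2\tau+1)e^{2k\tau}.
\end{equation}
Let $A$ be the set of sites where $x$ and $y$ differ. The maps with $\La_m\cap A\neq\emptyset$ have total rate at most $|A|$, so they contribute at most $2kH|A|$.

For any other $m$, the states $m(x)$ and $m(y)$ also differ exactly on $A$. Consider the indicator of a disagreement at site $j$ at time $t$, once for the initial pair $(x,y)$ and once for $(m(x),m(y))$. Both vanish unless $i\leadsto_tj$ for some $i\in A$. They are equal unless $i'\leadsto_tj$ for some $i'\in\La_m$. By \eqref{local}, these maps therefore contribute at most
\[
\int_0^\tau\sum_{i\in A}\E\big[\#\{(i',j):i\leadsto_tj\mbox{ and }i'\leadsto_tj\}\big]\,\di t.
\]
Now \eqref{zigzag} gives \eqref{absdrift}.

Since $e^a-1\leq a+a^2$ for $|a|\leq1$, the left-hand side of \eqref{lyap} is at most $(-\frac\la2+2kHH'\la^2)D$ when $2kH\la\leq1$. It remains to take $\la$ small.
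\end{proof}

Write $h_t:=h(\X_{0,t}(x),\X_{0,t}(y))$. By \eqref{lyap}, the process $\exp(\la h_t+\frac\la4\int_0^tD_s\,\di s)$ is a supermartingale. As $0\leq h\leq HD$, Markov's inequality gives
\begin{equation}\label{total}
\P\Big[\int_0^\infty D_s\,\di s\geq a\Big]\leq\exp\big(\la HD(x,y)-\la a/4\big)\qquad(a\geq0).
\end{equation}

\subsection{Halving the distance}

\begin{proof}[Proof of Theorem~\ref{T:fin}]
Fix a state $z$ and put $z_t:=\X_{0,t}(z)$. With a constant $C_1\geq1$ to be chosen, let
\[
J:=\lfloor\log_2N\rfloor,\qquad t_l:=C_1(\log N+2^{-l}u)\quad(0\leq l\leq J),\qquad T:=\sum_{l=0}^Jt_l.
\]
Then $T\leq C_1((J+1)\log N+2u)$. Let $\mathcal T$ consist of $0$ and the times of the Poisson points in $(0,T]$. The total rate is at most $N$, so $\E|\mathcal T|\leq1+NT$.

Call a triple $(s,l,x)$ with $s\in\mathcal T$ \emph{bad} if
\[
D(x,z_s)<2^{l+1}\qquad\mbox{and}\qquad D(\X_{s,s+t}(x),z_{s+t})\geq2^l\quad\mbox{for all }t\in[0,t_l].
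\]
Suppose that there is no bad triple. Every trajectory starts at distance less than $2^{J+1}$ from $z$. Within time $t_J$ its distance from $z_t$ is less than $2^J$. This first happens at a time in $\mathcal T$, so we can repeat the argument from there with $l=J-1$, and so on. By time $T$ the distance is less than $1$. Hence $\X_{0,T}$ is constant.

Given the past up to time $s\in\mathcal T$, there are at most $(N|S|)^{2^{l+1}}$ states $x$ with $D(x,z_s)<2^{l+1}$. For each of them we apply the strong Markov property and \eqref{total} with $a=2^lt_l$. The expected number of bad triples is therefore at most
\[
(1+NT)\sum_{l=0}^J\exp\Big(2^{l+1}\big(\log(N|S|)+\la H\big)-\tfrac{\la C_1}4\big(2^l\log N+u\big)\Big).
\]
The sum is at most $2N^{-\alpha}e^{-\alpha u}$, where $\alpha=\la C_1/4-C_2$ is assumed to be at least one and $C_2$ depends only on $|S|$, $k$ and $\tau$. The prefactor is $O(C_1N^2e^u)$. So the product is at most $e^{-u}$ for all $N\geq2$ and $u\geq0$ once $C_1$ is large. Since a constant flow stays constant, the theorem follows.
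\end{proof}

\section{The complete graph}\label{S:mf}

In this section we prove Theorem~\ref{T:mf}. We first verify \eqref{contr} and then refine the counting of Section~\ref{S:fin}.

\subsection{Contraction}

\begin{lemma}[From the bivariate equation to finite $N$]\label{L:mfcontr}
Under the assumptions of Theorem~\ref{T:mf}, there is a $\tau$ such that \eqref{contr} holds for all large $N$.
\end{lemma}

\begin{proof}
Let $\delta(\mu)$ be the mass of $\mu$ off the diagonal of $S^2$. The laws with $\delta=0$ form an invariant set for the polynomial equation \eqref{biv}. Hence the off-diagonal part $\mu'_t$ of a solution satisfies $|\frac\partial{\partial t}\mu'_t|\leq C\delta(\mu_t)$ everywhere, and
\[
\tfrac\partial{\partial t}\mu'_t=Q\mu'_t+O\big(\|\mu_t-\overline\nu^{(2)}\|\,\delta(\mu_t)\big).
\]
Here $Q$ is a diagonal block of the block triangular linearization, so its eigenvalues have negative real part. By stability and compactness, $\mu_t\to\overline\nu^{(2)}$ uniformly in $\mu_0$. It follows that $\delta(\mu_t)\leq Ce^{-ct}\delta(\mu_0)$. Choose $\tau$ such that $\delta(\mu_\tau)\leq\delta(\mu_0)/4$ for all $\mu_0$.

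Let $D(x,y)=1$, and let $\mu_0$ be the empirical measure of the pairs $(x(i),y(i))$. Then $\delta(\mu_0)=1/N$. Follow a uniformly chosen site back from time $\tau$ to time $0$. Whenever a Poisson point involves a followed site, follow all its $k$ sites from then on. Let $\Gamma_N$ be the resulting genealogy, with the names of the sites erased, and let $n$ be the number of sites followed at time $0$. It is dominated by a branching process that does not depend on $N$, so it is uniformly integrable.

While $n'$ sites are followed, points that involve two of them occur at rate $O(n'^2/N)$. So $\Gamma_N$ can be coupled to the limiting branching tree $\Gamma$ in such a way that $\P[\Gamma_N\neq\Gamma]\to0$, as in \cite[Section~4.2]{MSS20}.

By symmetry, given $\Gamma_N$, the $n$ sites are a uniform sample without replacement. Let $f$ be the conditional probability that the two trajectories disagree at the chosen site at time $\tau$. Then $f\leq n/N$. Let $\tilde f$ be the same probability for the tree $\Gamma$, with its leaves sampled with replacement. The recursive tree representation \cite[Theorem~6]{MSS20} states that $\mu_\tau$ is the law at the root of $\Gamma$ when the leaves are i.i.d.\ with law $\mu_0$. Hence $\E\tilde f=\delta(\mu_\tau)\leq1/(4N)$.

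Sampling without replacement is sampling with replacement conditioned on distinctness. So $f\leq\tilde f/(1-N^{-1/3})$ on the event $\{\Gamma_N=\Gamma,\ n\leq N^{1/3}\}$. Therefore
\[
\E[D_\tau]=N\,\E f\leq\frac1{4(1-N^{-1/3})}+\E\big[n;\ \Gamma_N\neq\Gamma\mbox{ or }n>N^{1/3}\big].
\]
The right-hand side does not depend on $x,y$ and tends to $\frac14$.
\end{proof}

\subsection{Connected discrepancies}

Fix a reference trajectory $z_t$. Consider a second trajectory, started at time $s$ in a state $x$ with $D(x,z_s)=r\geq1$. Call a site \emph{damaged} when the two trajectories differ there, and let $D_t$ be the number of damaged sites. Let $K_t$ count the Poisson points in $(s,t]$ that involve a damaged site. Let $I_t$ be the sum, over these points, of the number of damaged sites involved minus one. We call $(s,x)$ \emph{connected} if $I_\infty\geq r-1$.

\begin{lemma}[Reduction to connected discrepancies]\label{L:conn}
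If the trajectory of $x$ has not merged with $z_t$ by time $T$, then the same is true for some $x'$ such that $D(x',z_s)\leq r$ and $(s,x')$ is connected.
\end{lemma}

\begin{proof}
Give each of the $r$ initially damaged sites its own class. At each Poisson point, unite the classes of the damaged sites involved, and assign the united class to those sites of the point that are damaged afterwards. Consider the final classes, as $t\to\infty$. No point involves damaged sites from two different final classes.

Choose a final class $A$ that still has a damaged site at time $T$. Let $x'$ equal $x$ on the initial sites of $A$ and $z_s$ elsewhere. By induction over the Poisson points, the trajectory of $x'$ equals that of $x$ on the damaged sites of class $A$, and equals $z_t$ elsewhere. Uniting the $D(x',z_s)$ initial classes into one contributes at least $D(x',z_s)-1$ to $I_\infty$.
\end{proof}

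\begin{lemma}[Total damage of connected discrepancies]\label{L:conntot}
There is a $C_3$ such that the following holds with probability tending to one. For every $s\in[0,N]$ that is zero or the time of a Poisson point, and every $x$ such that $(s,x)$ is connected,
\[
\int_s^\infty D_t\,\di t\leq C_3\big(D(x,z_s)+\log N\big).
\]
\end{lemma}

\begin{proof}
Condition on the past up to time $s$ and fix $x$ at distance $r$. Put $a:=r+kK_\infty+\int_s^\infty D_t\,\di t$. This is a.s.\ finite by \eqref{total}, and it bounds $\sup_tD_t$. For $\ell\geq1$ and small constants $c,\eps>0$, put $\theta:=\max(1,\eps N/\ell)$ and
\[
Z_t:=\exp\Big(\la h_t+c\int_s^tD_u\,\di u+cK_t\Big)\,\theta^{I_t},
\]
where $h_t$ is $h$ evaluated at the current pair of states.

Points that involve a damaged site occur at rate at most $D_t$. Points that involve $j+1$ damaged sites occur at rate at most $N\binom k{j+1}(D_t/N)^{j+1}$. If $\theta>1$ and $D_t\leq\ell$, then $\theta D_t/N\leq\eps$, and hence
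\[
\sum_{j\geq1}\theta^jN\binom k{j+1}(D_t/N)^{j+1}\leq2^k\eps D_t.
\]
If $\theta=1$, the factor $\theta^{I_t}$ is absent. By Lemma~\ref{L:lyap}, in both cases the drift of $Z_t$ is at most
\[
\big(-\tfrac\la4+c+e(e^c-1)+e^{1+c}2^k\eps\big)D_tZ_t
\]
as long as $D_t\leq\ell$. Fix $c$ and $\eps$ so that this is nonpositive. Then $Z$, stopped when $D_t$ exceeds $\ell$, is a supermartingale with $Z_s\leq e^{\la Hr}$. On the event $\{a\leq\ell\}$ it is never stopped and $Z_\infty\geq e^{c(a-r)/k}\theta^{I_\infty}$. With $c':=c/(2k)$, we obtain
\[
\P\big[\ell/2<a\leq\ell,\ I_\infty\geq r-1\big]\leq e^{Cr-c'\ell}\Big(\frac\ell{\eps N}\Big)^{r-1}.
\]

There are at most $(eN|S|/r)^r$ states at distance $r$. Summing over them gives at most
\[
N(C\ell/r)^re^{-c'\ell}\leq Ne^{C'r-c'\ell/2},
\]
where we used $(y/r)^r\leq e^y$ with $y=c'\ell/2$. Now sum over $r\geq1$, over the powers of two $\ell\geq C_3(r+\log N)$, and over the times $s$, whose expected number is at most $1+N^2$. The total tends to zero if $C_3$ is large.
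\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mf}]
Work on the event of Lemma~\ref{L:conntot}, and let $T:=4C_3\log_2N+2C_3\log N+1$. Suppose that some trajectory has not merged with $z_t$ by time $T$. By Lemma~\ref{L:conn} we may assume that it starts from a connected discrepancy, of size $r$ say.

If $r>\log N$, its total damage is at most $2C_3r$. So within time $4C_3$ its size is at most $r/2$, and this first happens at a Poisson time. We apply Lemma~\ref{L:conn} again at that time and repeat. After at most $\log_2N$ rounds we reach a connected discrepancy of size at most $\log N$ that survives until $T$. Its total damage is at most $2C_3\log N$, so it disappears within a further time $2C_3\log N$. This is a contradiction, so $\sigma_N\leq T$.

For the lower bound, count the sites that are involved in no Poisson point up to time $t=\frac12\log N$. The mean of this number is at least $\sqrt N$. The events for two different sites are independent up to a factor $e^{O(t/N)}$. By Chebyshev's inequality such a site exists with probability tending to one, and then $\X_{0,t}$ is not constant.
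\end{proof}

\section{The integer lattice}\label{S:lat}

In this section we prove Theorem~\ref{T:lat} and Corollary~\ref{C:Meps}. Let $R\geq1$ bound the diameters of the sets $\La_m$, and fix an integer $v\geq ke^R$. A path with $n$ points travels a distance at most $Rn$. Since $1_{\{Rn\geq r\}}\leq e^{Rn-r}$, Lemma~\ref{L:paths} gives
\begin{equation}\label{speed}
\P\big[i\leadsto_tj\mbox{ for some }j\mbox{ with }|j-i|\geq r\big]\leq e^{vt-r}.
\end{equation}
The same bound holds for paths that end in $i$, and for the system on a torus.

\begin{proof}[Proof of Theorem~\ref{T:lat}]
(i)$\Rightarrow$(iv). We have $b(t)\leq p(t)$ and $\Delta(L,t)\leq|B_L|\,p(t)$.

(iv)$\Rightarrow$(ii). Let $Y'$ have law $\pi$ and be independent of everything else. For given $x$, couple $\X_{0,t}(x)$ with a state $Y$ of law $\pi$, independently of $Y'$ and of the Poisson points after time $t$, so that they agree on $B_{2vt}$ except with probability $\Delta(2vt,t)$. By \eqref{speed},
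\[
\P\big[\X_{0,2t}(x)(0)\neq\X_{t,2t}(Y')(0)\big]\leq\Delta(2vt,t)+e^{-vt}+b(t).
\]
By the triangle inequality, $q(2t)$ is at most twice the right-hand side, which decays exponentially.

(ii)$\Rightarrow$(iii). If $x$ and $y$ differ only at the origin, then
\[
\E[D_t]\leq|B_{2vt}|\,q(t)+\sum_{|j|>2vt}e^{vt-|j|}.
\]
By (ii), this is at most $\frac12$ for some $t$.

(iii)$\Rightarrow$(i). After doubling $\tau$, we may assume \eqref{contr} with $\frac14$ in place of $\frac12$. Consider the system on the torus $(\Z/\ell\Z)^d$. Couple it with the infinite system by using the same Poisson points for all maps with $\La_m\subset B_{\ell/3}$. Take two states of the torus that differ only at the origin, and extend them from $B_{\ell/3}$ to states on $\Z^d$ with the same property.

By \eqref{speed}, the probabilities of a disagreement at time $\tau$ at a site of $B_{\ell/4}$ differ in the two systems by $O(e^{-\ell/12})$. At any other site of the torus, a disagreement has probability $O(e^{-\ell/4})$. So the system on the torus satisfies \eqref{contr} for all large $\ell$, with the same $\tau$.

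Now let $t$ be large and $\ell:=\lceil7vt\rceil$. Except with probability $e^{-vt}$, all paths in $(0,t]$ that end at the origin stay in $B_{2vt}$. On this event both systems compute the value at the origin by the same function. Theorem~\ref{T:fin} with $N=\ell^d$ gives
\[
p(t)\leq e^{-vt}+\exp\big(\log^2(\ell^d)-t/C\big),
\]
which decays exponentially.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Meps}]
Take $\theta\geq2\sup c$. Put $\rho_i(x):=c(i,x)/\theta$ if $x(i)=0$, and $\rho_i(x):=1-c(i,x)/\theta$ if $x(i)=1$. At rate $\theta$, each site $i$ draws a uniform variable $V\in[0,1]$ and takes the value $1_{\{V\leq\rho_i(x)\}}$. This is a graphical representation of the spin system. It uses finitely many maps up to translation, because $\rho_0$ takes finitely many values.

After an update at $i$, two states $x,y$ differ at $i$ with probability $|\rho_i(x)-\rho_i(y)|$. For $y=x^0$, the drift of $D$ is therefore
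\[
-\big(c(0,x)+c(0,x^0)\big)+\sum_{i\neq0}|c(i,x)-c(i,x^0)|\leq M-\epsilon.
\]
By the triangle inequality along a sequence of single flips, the drift is at most $(M-\epsilon)D$ for every pair with $D<\infty$. So the flow is contracting. After rescaling time so that \eqref{local} holds, Theorem~\ref{T:lat} applies.
\end{proof}

\section{Finitary codings}\label{S:fact}

In this section we prove Theorem~\ref{T:fact}. We first show that a box can be sampled without knowledge of the initial state. We then use this in many boxes at once, and finally on many scales.

Since $\Delta(L,t)$ is nonincreasing in $t$, we may assume that $K$ in \eqref{linear} is a positive integer. For an integer $L\geq1$, put
\[
L':=(1+2vK)L,\qquad W:=(1+2vK)L',\qquad t':=KL',\qquad t:=KL'+KL.
\]
All of these are fixed multiples of $L$.

\subsection{Minorization}

Let $\Pi_W$ be the set of Poisson points in $(0,t]$ whose set $\La_m$ meets $B_W$. Let $F'$ be the event that no path in $(0,t']$ leads from outside $B_W$ into $B_{L'}$. Let $F$ be the event that no path in $(t',t]$ leads from outside $B_{L'}$ into $B_L$. Both events depend only on $\Pi_W$, as one sees from the part of a path after its last visit outside the box. By \eqref{speed}, their probabilities tend to one as $L\to\infty$.

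On $F'\cap F$, the restriction of $\X_{0,t}(x)$ to $B_L$ is a function of $\Pi_W$ and $\eta:=x|_{B_W}$, whatever the other points and the other coordinates of $x$ are. For $\sigma\in S^{B_L}$, let $E(\eta,\sigma)$ be the event that $F'\cap F$ occurs and this restriction equals $\sigma$.

\begin{lemma}[A common component]\label{L:minor}
Under \eqref{linear}, we have $\sum_\sigma\min_\eta\P[E(\eta,\sigma)]\to1$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi'$ and $\pi_0$ be the marginals of $\pi$ on $B_{L'}$ and $B_L$. For $\zeta\in S^{B_{L'}}$, let $\alpha(\eta,\zeta)$ be the probability that $F'$ occurs and the state in $B_{L'}$ at time $t'$ is $\zeta$. Let $\beta(\zeta,\sigma)$ be the probability that $F$ occurs and the state in $B_L$ at time $t$ is $\sigma$, when the state in $B_{L'}$ at time $t'$ is $\zeta$. By independence,
\[
\P[E(\eta,\sigma)]=\sum_\zeta\alpha(\eta,\zeta)\beta(\zeta,\sigma).
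\]
For $\pi'(\zeta)>0$ and $\pi_0(\sigma)>0$, define
\[
f_\eta(\zeta):=1\wedge\frac{\alpha(\eta,\zeta)}{\pi'(\zeta)},\qquad g_\sigma(\zeta):=1\wedge\frac{\beta(\zeta,\sigma)}{\pi_0(\sigma)}.
\]
By \eqref{linear}, applied to $L'$ and to $L$, there is an $\eps=\eps(L)\to0$ such that for all $\eta$ and $\zeta$,
\[
\sum_{\zeta'}\pi'(\zeta')f_\eta(\zeta')\geq1-\eps\qquad\mbox{and}\qquad\sum_\sigma\pi_0(\sigma)g_\sigma(\zeta)\geq1-\eps.
\]
Since $fg\geq g-(1-f)$ for $f,g\in[0,1]$, it follows that
\[
\P[E(\eta,\sigma)]\geq\pi_0(\sigma)\sum_\zeta\pi'(\zeta)f_\eta(\zeta)g_\sigma(\zeta)\geq\pi_0(\sigma)\Big(\sum_\zeta\pi'(\zeta)g_\sigma(\zeta)-\eps\Big).
\]
The right-hand side does not depend on $\eta$, and its sum over $\sigma$ is at least $1-2\eps$.
\end{proof}

We use the lemma as follows. Let $\Sigma$ take the value $\sigma$ with probability $\min_\eta\P[E(\eta,\sigma)]$, and a further value $\dagger$ with the remaining probability. For each of the finitely many $\eta\in S^{B_W}$, construct a point set $\Pi^\eta$. Given $\Sigma=\sigma$, draw it from the law of $\Pi_W$ conditioned on $E(\eta,\sigma)$. Given $\Sigma=\dagger$, draw it from what is left of the law of $\Pi_W$, normalized. This is possible because the events $E(\eta,\sigma)$ are disjoint for fixed $\eta$.

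Each $\Pi^\eta$ then has the law of $\Pi_W$. If $\Sigma\neq\dagger$, then for every $\eta$ the points $\Pi^\eta$ turn $\eta$ into $\Sigma$ on $B_L$. We call the collection $(\Sigma,(\Pi^\eta)_\eta)$ a \emph{box coupling}.

\subsection{One scale}

\begin{lemma}[The map at scale $L$]\label{L:scale}
There are $c>0$ and an integer $A\geq2$ with the following property. For each even $L\geq A$ there is a random map $\Phi$, built from an i.i.d.\ field in a translation covariant way, such that:
\begin{enumerate}
\item $\Phi(x)$ has law $P_t(x,\cdot)$ for each $x$.
\item On an event of probability at least $c$, the restriction $\Phi(x)|_{B_{L/2}}$ does not depend on $x$.
\item For each $r\geq L/2$, on an event of probability at least $1-e^{-r}$, the restriction $\Phi(x)|_{B_r}$ depends only on $x|_{B_{Ar}}$.
\end{enumerate}
The event in {\rm(iii)}, and on this event the restricted map, are determined by the i.i.d.\ variables in $B_{Ar}$. The same holds for {\rm(ii)} with $r=L/2$.
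\end{lemma}

\begin{proof}
Mark each site independently with probability $1/|B_{4W}|$. Call a marked site a \emph{center} if there is no other marked site within distance $4W$. Attach to each site $z$ an independent box coupling, translated to $z$. Let $\Pi^0$ be an independent copy of $\Pi$ on $(0,t]$, and attach each of its points to the lexicographically first site of $\La_m$.

For large $L$, no set $\La_m$ meets two of the boxes $z+B_W$ around centers. To define $\Phi(x)$, run the flow from $x$ with the following points. For the box of each center $z$, use the set $\Pi^\eta$ of its box coupling, with $\eta=x|_{z+B_W}$. For maps that meet none of these boxes, use the points of $\Pi^0$. For fixed $x$ and given centers, these points together form a Poisson set with the correct intensity. This proves (i), once we know that $\Phi$ is well defined, which follows from the estimate below.

A site is a center with probability at least $1/(e|B_{4W}|)$, and $B_{L/2}$ contains at most one center. By Lemma~\ref{L:minor}, $\P[\Sigma\neq\dagger]\geq\frac12$ for large $L$. So with probability at least $|B_{L/2}|/(2e|B_{4W}|)\geq c$, there is a center $z\in B_{L/2}$ whose $\Sigma$ is not $\dagger$. Then $\Phi(x)$ does not depend on $x$ in $z+B_L\supset B_{L/2}$. This proves (ii).

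For (iii), we need a bound on influence that holds for all $x$ at once. For large $L$, the enlarged boxes $z+B_{W+R}$ around the centers have diameter at most $3W$ and mutual distance at least $W$. A \emph{generalized path} uses points of $\Pi^0$ like a path, and may in addition jump at any time between two sites of the same enlarged box. The value $\Phi(x)(j)$ is determined by the initial values, the points of $\Pi^0$ and the box couplings that are met by generalized paths ending in $j$.

By taking shortcuts, we may assume that a generalized path makes at most one jump in each enlarged box. If it uses $n$ points, it then makes at most $1+nR/W$ jumps and travels at most $4Rn+3W$. Given the centers, the expected number of such paths that end in $j$ is at most
\[
2^{n+1}|B_{2W}|^{1+nR/W}\frac{(kt)^n}{n!}\leq2|B_{2W}|\frac{(3kt)^n}{n!}
\]
for large $L$. Here the factor $2^{n+1}$ accounts for the positions of the jumps. As in \eqref{speed}, the probability that one of them travels a distance $\ell$ or more is at most
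\[
2|B_{2W}|\exp\big(3kte^{4R}+3W-\ell\big)\leq e^{C_0L-\ell},
\]
with $C_0$ independent of $L$. In particular, $\Phi$ is a.s.\ well defined.

Take a union bound over $j\in B_r$. If $A$ is large, then with probability at least $1-e^{-r}$ all generalized paths that end in $B_r$ stay in $B_{Ar-10W}$. The margin $10W$ covers the first step out of this box and the marks needed to identify the relevant centers. This proves (iii) and the last assertion.
\end{proof}

\subsection{All scales}

\begin{proof}[Proof of Theorem~\ref{T:fact}]
Let $\Phi_1,\Phi_2,\ldots$ be independent maps as in Lemma~\ref{L:scale}, at the scales $L_m:=2A^{2m}$. Combine the variables that they attach to a site into a single variable. Property (i) is clear.

Fix $n\geq1$ and put $r_m:=\max(A^{m+n},A^{2m})$. Then $r_m\geq L_m/2$ and $r_{m+1}\geq Ar_m$ for all $m$, while $r_m=L_m/2$ for $m\geq n$. Consider the event that
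\begin{itemize}
\item for each $m\leq2n$, the event in Lemma~\ref{L:scale}(iii) occurs for $\Phi_m$ with $r=r_m$, and
\item for some $m$ with $n\leq m\leq2n$, the event in Lemma~\ref{L:scale}(ii) occurs for $\Phi_m$.
\end{itemize}
By independence of the maps, it fails with probability at most $2e^{-A^n}+(1-c)^n$.

On this event, with $m$ as in the second condition, $\Phi_1\circ\cdots\circ\Phi_{m-1}(x)(0)$ depends only on $x|_{B_{r_m}}$, and $\Phi_m$ is constant on $B_{r_m}$. So $\Phi_1\circ\cdots\circ\Phi_l(x)(0)$ does not depend on $x$, nor on $l\geq m$. The event and this value are determined by the variables within distance $A^{4n+1}$ of the origin. Letting $n$ vary proves (ii) and gives a coding radius with a power law tail.

Finally, let $Y$ have law $\pi$ and be independent of the maps. By (i), $\Phi_1\circ\cdots\circ\Phi_n(Y)$ has law $\pi$ for every $n$. Hence so does the limit.
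\end{proof}

\section{Discrete time}\label{S:disc}

We conclude by proving Theorems~\ref{T:lat} and \ref{T:fact} for probabilistic cellular automata. Here, at each integer time, every site $i$ is set to a function of the previous states in $i+B_R$ and of a fresh i.i.d.\ mark. The marks take the place of the Poisson points. Influence travels at bounded speed, and there are at most $\binom tn|B_R|^n\leq(|B_R|t)^n/n!$ paths with $n$ moves in time $t$. So the proofs of Theorem~\ref{T:fact} and of Theorem~\ref{T:lat} carry over unchanged, provided that Theorem~\ref{T:fin} is available on large tori.

For this we only need a substitute for \eqref{total}. We may assume \eqref{contr} with $\frac14$ in place of $\frac12$, and use tori whose side is a multiple of $2R\tau+1$. For a fixed pair of initial states, $D_\tau$ is a sum of indicators, one for each site. Split the sites into $\chi:=(2R\tau+1)^d$ classes, within each of which these indicators are independent. H\"older's inequality, used as in \cite{Jan04}, gives
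\[
\E\big[e^{D_\tau/\chi}\big]\leq\exp\big((e-1)\E[D_\tau]/\chi\big)\leq e^{D_0/(2\chi)}.
\]
Hence $\exp\big(\frac1\chi D_{n\tau}+\frac1{2\chi}\sum_{l<n}D_{l\tau}\big)$ is a supermartingale, and
\[
\P\Big[\sum_{l\geq0}D_{l\tau}\geq a\Big]\leq\exp\big((D_0-a/2)/\chi\big).
\]
The proof of Theorem~\ref{T:fin} now applies, with $\mathcal T$ the set of multiples of $\tau$ in $[0,T]$ and the $t_l$ rounded up to multiples of $\tau$.

\end{document}
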